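\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\numberwithin{equation}{section}
\newtheorem{problem}{Problem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Sx}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\iprod}[2]{\left\langle#1,#2\right\rangle}
\newcommand{\hs}[1]{\left\|#1\right\|_{\mathrm{HS}}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}

\title{Inscribed Balls, Circumscribed Cylinders and the Perel'man--Pukhov Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
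A convex body in $\R^d$ either contains a \emph{large $k$-dimensional ball} or lies in a \emph{thin cylinder} around a $(k-1)$-dimensional flat. Pukhov (1979) and Perel'man (1987) showed that the ratio of the two optimal radii is at most $k+1$. The regular simplex has been conjectured to be the worst case.

We determine the largest possible ratio up to a factor $2.2$ for all $d$ and $k$: it is of order $k\sqrt{(d-k+1)/d}$. We also find its exact asymptotics when $d-k=o(d)$. In this sense, the simplex is extremal. The conjecture itself, however, is false: we construct polytopes with a larger ratio than the regular simplex. Finally, we show that the conjectured bound for centrally symmetric bodies fails by a constant factor.
\end{abstract}

\maketitle

\section{Introduction}

John's theorem \cite{Jo48} places a convex body between two homothetic ellipsoids. The theorems of Jung \cite{Ju01} and Steinhagen \cite{St21} are its Euclidean relatives: they compare the circumradius with the diameter, and the width with the inradius. Ivanov, L\'angi, Nasz\'odi and Sagmeister \cite{ILNS25} connected the affine and the Euclidean settings through \emph{ellipsoids of revolution}. They bounded inradii of sections and circumradii of projections orthogonal to the axis. They also showed that maximal volume ellipsoids of revolution satisfy no John type inclusion in those directions \cite[Subsection~4.5]{ILNS25}.

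An inclusion does hold if we let the ellipsoids degenerate. Collapsing the axis gives a lower-dimensional ball, and stretching it to infinity gives a cylinder. Finding the best constant in this inclusion is a problem of Perel'man and Pukhov, and it is the subject of this paper.

\subsection{Balls and cylinders}
Throughout, $1\le k\le d$ and
\[
m=d-k+1 .
\]

\begin{dfn}
Let $K$ be a convex body in $\R^d$. The \emph{inner radius} $r_k(K)$ is the largest radius of a $k$-dimensional Euclidean ball in $K$. The \emph{outer radius} $R_m(K)$ is the smallest circumradius of an orthogonal projection of $K$ onto an $m$-dimensional subspace.
\end{dfn}

Equivalently, $R_m(K)$ is the smallest radius of a cylinder with a $(k-1)$-dimensional axis that contains $K$. In approximation theory, $r_k$ and $R_m$ are the Bernstein and the Kolmogorov widths of order $k-1$.

\begin{problem}[The Perel'man--Pukhov problem]\label{prob:general}
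Find the supremum $\Q(d,k)$ of $R_m(K)/r_k(K)$ over all convex bodies $K$ in $\R^d$.
\end{problem}

The cases $k=1$ and $k=d$ are the theorems of Jung and Steinhagen, and in both the regular simplex is extremal. It has been conjectured to be extremal for every $k$; see \cite{GM17,GMR26}. Its ratio is at least
\[
\Sx(d,k)=\sqrt{\frac{k(k+1)\,m}{d+1}},
\]
with equality whenever $m$ is even (see Subsection~\ref{sec:tight}, and \cite{Br05} for all cases).

Pukhov \cite{Pu79} and Perel'man \cite{Pe87} proved that
\begin{equation}\label{eq:PP}
\Q(d,k)\le k+1 .
\end{equation}
For $k$ close to $d$, this exceeds $\Sx(d,k)$ by a factor of about $\sqrt{d/m}$. The bound was improved by Perel'man for $d=3$, $k=2$, and by Gonz\'alez Merino \cite{GM17} for $k=2$ and $k=d-1$. Gonz\'alez Merino, Mar\'in Gimeno and Runge \cite{GMR26} recently extended these methods to further cases. To the best of our knowledge, the order of $\Q(d,k)$ has not been determined uniformly in $k$.

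\subsection{The symmetric problem}

\begin{problem}\label{prob:sym}
Find the supremum $\Q_{\mathrm{sym}}(d,k)$ of $R_m(K)/r_k(K)$ over all centrally symmetric convex bodies $K$ in $\R^d$.
\end{problem}

Here the order is known. Pukhov \cite{Pu79} showed that $\Q_{\mathrm{sym}}(d,k)\le\sqrt{e\min\{k,m\}}$, while the cube and the regular cross-polytope both have ratio $\sqrt{km/d}$. These two bodies have been conjectured to be extremal; see \cite{Pu79,GM13}. In particular, the factor $\sqrt e$ was expected to be superfluous.

\subsection{Results}

Our first result solves Problem~\ref{prob:general} up to an absolute constant.

\begin{thm}[Optimal order]\label{thm:order}
Every convex body $K$ in $\R^d$ satisfies
\begin{equation}\label{eq:main}
R_m(K)\le\sqrt{e\,m\,(d+1)}\;r_k(K).
\end{equation}
Consequently, for all $1\le k\le d$,
\[
\Sx(d,k)\le \Q(d,k)\le 2.2\,\Sx(d,k).
\]
\end{thm}

When the codimension is small compared with $d$, we obtain the right constant as well. This extends Steinhagen's theorem from slabs to cylinders.

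\begin{thm}[Sharp asymptotics]\label{thm:asymp}
There is an absolute constant $C$ such that for all $1\le k\le d$,
\[
\Q(d,k)\le\left(1+C\left(\frac md\right)^{1/4}\right)\sqrt{m(d+1)} .
\]
In particular, $\Q(d,k)/\Sx(d,k)\to1$ as $m/d\to0$.
\end{thm}

By \eqref{eq:PP}, the same limit holds when $k\to\infty$ and $k/d\to0$. Between the two regimes, the simplex can be beaten.

\begin{thm}[The regular simplex is not extremal]\label{thm:simplex}
There are infinitely many pairs $(d,k)$ for which some polytope $K\subset\R^d$ satisfies
\[
\frac{R_m(K)}{r_k(K)}>\frac{R_m(\Delta^d)}{r_k(\Delta^d)},
\]
where $\Delta^d$ is the regular simplex.
\end{thm}

The conjectured answer to Problem~\ref{prob:sym} is not even asymptotically correct.

\begin{thm}[The factor $\sqrt e$ cannot be removed]\label{thm:sym}
There are absolute constants $c,C>0$ such that for every $k\ge10$, some linear image $K$ of a cross-polytope of dimension $d\le Ck$ satisfies
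\[
R_m(K)\ge(1+c)\sqrt k\;r_k(K).
\]
\end{thm}

We do not find the exact values of $\Q(d,k)$ and $\Q_{\mathrm{sym}}(d,k)$. The polytopes of Theorem~\ref{thm:simplex} are shown to beat the simplex only by a factor $1+c/d$, and we do not know whether $\Q(d,k)/\Sx(d,k)$ tends to $1$ when $k$ is proportional to $d$.

The proof of Theorem~\ref{thm:order} is short, and it joins two old ideas. One is the averaging over signs that proves Steinhagen's theorem. The other is the exchange of one axis of a volume-extremal ellipsoid, which is behind Pukhov's bound for symmetric bodies. They are linked by a John type condition, in the spirit of \cite{ILNS25}, for the largest ball parallel to a given subspace. We derive this condition in Section~\ref{sec:first}, and prove Theorems~\ref{thm:order} and~\ref{thm:asymp} in Section~\ref{sec:upper}. Sections~\ref{sec:simplex} and~\ref{sec:sym} contain the two counterexamples.

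\subsection{Notation}
We write $P_F$ for the orthogonal projection onto a subspace $F$, and $\B_F$ for the unit ball of $F$. The support function of $K$ is $h_K$. The operator norm and the Hilbert--Schmidt norm are $\|\cdot\|$ and $\hs{\cdot}$. We set $[n]=\{1,\dots,n\}$, and denote the indicator vector of $S\subset[n]$ by $\one_S$, with $\one=\one_{[n]}$. The letter $C$ stands for absolute constants, which may change from line to line.

\section{A first-order necessary condition}\label{sec:first}

\subsection{The largest ball parallel to a subspace}

\begin{lem}\label{lem:contact}
Let $K$ be a convex body in $\R^d$, let $F\ne\{0\}$ be a subspace, and let $\rho$ be the largest number such that $K$ contains a translate of $\rho\B_F$. Then there are $p_1,\dots,p_{d+1}\in\R^d$ such that
\begin{equation}\label{eq:contact}
\sum_j p_j=0,\qquad \sum_j h_K(p_j)=\rho,\qquad \sum_j|P_Fp_j|=1 .
\end{equation}
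\end{lem}

\begin{proof}
Let $z+\rho\B_F\subset K$, that is, $\iprod{u}{z}+\rho|P_Fu|\le h_K(u)$ for all unit vectors $u$. Let $U$ be the compact set of unit vectors for which equality holds. If $0\notin\conv U$, then some $v$ has $\iprod uv<0$ for all $u\in U$. A small translation by a positive multiple of $v$ then moves the ball into the interior of $K$, contradicting the choice of $\rho$.

By Carath\'eodory's theorem, $\sum_j\alpha_ju_j=0$ for some $u_1,\dots,u_{d+1}\in U$ and weights $\alpha_j\ge0$, not all zero. Hence
\[
\sum_j\alpha_jh_K(u_j)=\rho\sum_j\alpha_j|P_Fu_j| .
\]
The left-hand side is positive, since $K$ has an interior point. Normalize the weights so that $\sum_j\alpha_j|P_Fu_j|=1$, and set $p_j=\alpha_ju_j$.
\end{proof}

Note that the number of vectors is $d+1$, whatever the dimension of $F$. These vectors produce maps that make $K$ small.

\begin{lem}\label{lem:maps}
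Let $p_1,\dots,p_{d+1}$ satisfy \eqref{eq:contact}, and let $w_1,\dots,w_{d+1}$ be vectors of length at most one in a Euclidean space. Then the map $x\mapsto\sum_j\iprod{p_j}{x}w_j$ sends $K$ into a ball of radius $\rho$.
\end{lem}

\begin{proof}
For $x\in K$, the numbers $h_K(p_j)-\iprod{p_j}{x}$ are non-negative and add up to $\rho$. Thus, the image of $x$ is within distance $\rho$ of $\sum_jh_K(p_j)w_j$.
\end{proof}

\subsection{Estimating the outer radius}
Let $\T$ be the set of linear maps $A\colon\R^d\to\R^m$ such that $AK$ lies in a ball of radius one. If $A\in\T$ has rank $m$, then the projection onto its row space is $A^\top(AA^\top)^{-1}A$. Therefore,
\begin{equation}\label{eq:Rupper}
R_m(K)^{-2}\ge\lambda_{\min}(AA^\top)\qquad\text{for all }A\in\T .
\end{equation}

In the other direction, let $v_1,\dots,v_N\in K$ have sum zero. The mean squared distance of the points $P_Gv_a$ from any point is at least $\frac1N\sum_a|P_Gv_a|^2$. Therefore,
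\begin{equation}\label{eq:Rlower}
R_m(K)^2\ge\min_{\dim G=m}\ \frac1N\sum_{a\in[N]}|P_Gv_a|^2 .
\end{equation}

\section{Proof of Theorems \ref{thm:order} and \ref{thm:asymp}}\label{sec:upper}

\subsection{Choosing the subspace}
The set $\T$ is compact and invariant under left multiplication by orthogonal matrices. Choose $A\in\T$ maximizing $\det(AA^\top)$. We may assume that its rows $a_1,\dots,a_m$ are orthogonal and that $|a_1|\ge\dots\ge|a_m|>0$. Set
\[
F=\{a_1,\dots,a_{m-1}\}^\perp .
\]
Then $\dim F=k$. Take $\rho\le r_k(K)$ and $p_1,\dots,p_{d+1}$ from Lemma~\ref{lem:contact}, and put
\[
n=d+1,\qquad q_j=P_Fp_j,\qquad \Theta=\max_{\varepsilon\in\{\pm1\}^n}\Big|\sum_j\varepsilon_jq_j\Big|^2 .
\]
Averaging over the signs and using $\sum_j|q_j|=1$, we get
\begin{equation}\label{eq:theta}
\Theta\ge\sum_j|q_j|^2\ge\frac1n .
\end{equation}

\begin{lem}\label{lem:exchange}
We have $R_m(K)^2\le e\,m\,\rho^2/\Theta$.
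\end{lem}

\begin{proof}
Let $\varepsilon$ attain $\Theta$, and set $f=\rho^{-1}\sum_j\varepsilon_jp_j$. By Lemma~\ref{lem:maps}, the functional $\iprod f\cdot$ maps $K$ into an interval of length two. Hence the matrix with rows
\[
\sqrt{1-\tfrac1m}\,a_1,\ \dots,\ \sqrt{1-\tfrac1m}\,a_{m-1},\ \tfrac1{\sqrt m}\,f
\]
belongs to $\T$. Comparing its Gram determinant with that of $A$ gives
\[
|a_m|^2\ge\Big(1-\frac1m\Big)^{m-1}\frac{|P_Ff|^2}{m}\ge\frac{\Theta}{e\,m\,\rho^2},
\]
where the power is read as $1$ if $m=1$. Now apply \eqref{eq:Rupper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Inequality \eqref{eq:main} follows from Lemma~\ref{lem:exchange} and \eqref{eq:theta}. Recall that $d+1=k+m$. If $k\ge3m$, then
\[
\frac{\sqrt{e\,m(d+1)}}{\Sx(d,k)}\le\sqrt e\,\frac{k+m}{k}\le\frac{4\sqrt e}{3}<2.2 .
\]
If $k+1\le3m$, we use \eqref{eq:PP} instead:
\[
\frac{(k+1)^2}{\Sx(d,k)^2}=1+\frac1k+\frac{k+1}m\le4.5<2.2^2 .
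\]
The lower bound on $\Q(d,k)$ is given by the simplex; see Subsection~\ref{sec:tight}.
\end{proof}

\subsection{Removing the factor $e$}
If $\Theta$ is large, then Lemma~\ref{lem:exchange} already gives what we need. If $\Theta$ is small, then most of the vectors $q_j$ are close to being orthogonal, and we replace all rows of $A$ at once. We use two standard facts.

The \emph{little Grothendieck theorem} \cite{Pi12} states that for every linear map $U$ from $\ell_\infty^n$ to a Euclidean space, there is a probability vector $\mu$ with $|Uz|^2\le\frac\pi2\|U\|^2\sum_j\mu_jz_j^2$ for all $z$.

The \emph{Hanson--Wright inequality} \cite{RV13} states that if $X$ has independent, centered, $1$-subgaussian coordinates of variance one, then for every matrix $G$ and every $u>0$,
\[
\big|\iprod{X}{GX}-\tr G\big|\le C\big(\sqrt u\hs G+u\|G\|\big)
\]
with probability at least $1-2e^{-u}$.

\begin{proof}[Proof of Theorem~\ref{thm:asymp}]
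Set $L=\sqrt{n/m}$. By Theorem~\ref{thm:order}, we may assume that $L$ exceeds a large absolute constant. If $\Theta\ge e/n$, then Lemma~\ref{lem:exchange} gives $R_m(K)^2\le mn\rho^2$. So assume that $\Theta<e/n$.

The map $Uz=\sum_jz_jq_j$ has $\|U\|^2=\Theta$. Take $\mu$ as above, and set $I=\{j:\mu_j\le L/n\}$. At most $n/L$ indices lie outside $I$, so \eqref{eq:theta} yields
\[
\sum_{j\notin I}|q_j|\le\sqrt{n\Theta/L}\le\sqrt{e/L}.
\]
Thus, the Gram matrix $G$ of $(q_j)_{j\in I}$ satisfies
\[
\frac{(1-\sqrt{e/L})^2}{n}\le\tr G\le\frac en,\qquad
\|G\|\le\frac{5L}{n^2},\qquad
\hs G^2\le\|G\|\tr G\le\frac{CL}{n^3}.
\]

Let $W$ be an $m\times|I|$ matrix with independent random entries $\pm1/\sqrt m$. Its columns $w_j$ are unit vectors. Apply the Hanson--Wright inequality with $u=4m$ to $X=\sqrt m\,W^\top\theta$, for each $\theta$ in a $1/4$-net of the unit sphere of $\R^m$ with at most $9^m$ points. Since $2\cdot9^me^{-4m}<1$, some $W$ satisfies
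\[
\big\|m\,WGW^\top-(\tr G)\,\id\big\|\le C\big(\sqrt m\hs G+m\|G\|\big)\le\frac{C}{n\sqrt L}.
\]
In the last step we used $mL/n=1/L$.

By Lemma~\ref{lem:maps}, the map $A'x=\rho^{-1}\sum_{j\in I}\iprod{p_j}{x}w_j$ belongs to $\T$. Moreover, in the positive semi-definite order,
\[
A'A'^\top\succeq A'P_FA'^\top=\rho^{-2}\,WGW^\top\succeq\frac{1-C/\sqrt L}{mn\rho^2}\,\id .
\]
The bound on $\Q(d,k)$ follows from \eqref{eq:Rupper}. The limit follows, since $\Sx(d,k)\ge(1-m/n)\sqrt{mn}$.
\end{proof}

\subsection{Tightness of the results}\label{sec:tight}
Let $\Delta^d=\conv\{e_1,\dots,e_{d+1}\}$. Ball \cite{Ba92} showed that the largest $k$-dimensional balls in $\Delta^d$ lie in its $k$-dimensional faces, that is, $r_k(\Delta^d)=1/\sqrt{k(k+1)}$. Applying \eqref{eq:Rlower} to the centered vertices gives $R_m(\Delta^d)^2\ge m/(d+1)$.

If $m$ is even, then equality holds. Indeed, consider the span of the cosine and sine vectors of frequencies $1,\dots,m/2$ on $\mathbb Z_{d+1}$. It is an $m$-dimensional subspace of $\one^\perp$, and the projection of every $e_a$ onto it has squared length $m/(d+1)$. Hence,
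\begin{equation}\label{eq:simplexratio}
\frac{R_m(\Delta^d)}{r_k(\Delta^d)}\ge\Sx(d,k),\qquad\text{with equality if $m$ is even.}
\end{equation}

\section{The regular simplex is not extremal}\label{sec:simplex}

Our example is a projection of a regular simplex along a few well spread directions. Such a projection flattens every $k$-dimensional face by slightly more than it can reduce the outer radius. The work lies in showing that no ball outside the faces is larger. The first two steps of the proof resemble the null space arguments used for neighborly projections of simplices; cf.\ \cite{DT05}.

\subsection{The construction}
Fix a large integer $s$ and set $\alpha=s^{-3/4}$. Let $N=2^sq$, where $q\to\infty$. The symbols $o(1)$ and $O_s(1)$ refer to this limit.

Let $g_1,\dots,g_N$ list every point of $\{\pm1\}^s$ exactly $q$ times. Define $\Gamma\colon\R^s\to\R^N$ by $(\Gamma y)_a=\iprod{g_a}{y}$. Then $\Gamma^\top\Gamma=N\,\id$ and $\Gamma^\top\one=0$. So $\Pi=\Gamma\Gamma^\top/N$ is an orthogonal projection of rank $s$, and $|\Pi e_a|^2=s/N$ for every $a$. Set
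\[
V=\one^\perp\cap\ker\Pi,\qquad d=\dim V=N-s-1,\qquad K=P_V\conv\{e_1,\dots,e_N\}.
\]
Choose $k=\alpha N+O(1)$ so that $m=N-s-k$ is even.

\begin{prp}\label{prp:inner}
If $s$ is sufficiently large, then for all sufficiently large $q$,
\[
\frac1{r_k(K)}\ge k+\frac12+\frac{\alpha s}2+\frac{\alpha^2s}4 .
\]
\end{prp}

\begin{proof}[Proof of Theorem~\ref{thm:simplex}]
By \eqref{eq:Rlower}, we have $R_m(K)^2\ge m/N$. Also,
\[
\sqrt{\frac{k(k+1)N}{N-s}}=k+\frac12+\frac{\alpha s}2+o(1).
\]
For large $q$, Proposition~\ref{prp:inner} therefore yields
\[
\frac{R_m(K)^2}{r_k(K)^2}>\frac{k(k+1)\,m}{N-s}=\Sx(d,k)^2 .
\]
We conclude by \eqref{eq:simplexratio}.
\end{proof}

The rest of the section proves Proposition~\ref{prp:inner}. For a unit vector $y$, the average of $\exp(\iprod{g_a}{y}^2/4)$ over $a\in[N]$ is at most $\sqrt2$. By Jensen's inequality and the Cauchy--Schwarz inequality, there is $\beta=C\alpha\log s$ such that every set $B\subset[N]$ with $|B|\le400k$ satisfies
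\begin{equation}\label{eq:spread}
|B|\le\beta N,\qquad
\sum_{a\in B}\iprod{g_a}{y}^2\le\beta N|y|^2,\qquad
\sum_{a\in B}|\iprod{g_a}{y}|\le\beta N|y|
\end{equation}
for all $y\in\R^s$. We take $s$ so large that
\begin{equation}\label{eq:beta}
14\beta\sqrt s\le\frac1{100}\qquad\text{and}\qquad\beta<\frac{\alpha^2s}4 .
\end{equation}

Put $M=1/r_k(K)$. We may assume that $M\le k+s$. There are a $k$-dimensional subspace $F\subset V$ and a point $z$ with $z+\B_F\subset MK$. For every $\theta\in\B_F$, choose $\lambda(\theta)\in\R^N$ with
\[
\lambda(\theta)\ge0,\qquad\sum_a\lambda_a(\theta)=M,\qquad P_V\lambda(\theta)=z+\theta .
\]
Let $c=\lambda(0)$. Let $H$ be the set of indices of the $200k$ largest coordinates of $c$, let $L=[N]\setminus H$, and set $t=\sum_{b\in L}c_b$. Since $M\le2k$, we have $c_b\le1/100$ for $b\in L$.

\subsection{A linear lift}
The map $\lambda$ need not be affine, and our first task is to linearize it. By \eqref{eq:spread}, the matrix $W=\sum_{b\in L}g_bg_b^\top$ satisfies $\|W^{-1}\|\le2/N$. Hence there is a unique linear map $\ell\colon F\to\R^N$ such that $\ell\theta-\theta$ lies in the range of $\Gamma$ and
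\begin{equation}\label{eq:lift}
\sum_{b\in L}(\ell\theta)_b\,g_b=0 .
\end{equation}
Write $(\ell\theta)_a=\iprod{\varphi_a}{\theta}$ with $\varphi_a\in F$, and set $p_a=|\varphi_a|$. Then
\[
\lambda(\theta)=c+\ell\theta+\Gamma y(\theta)\qquad\text{for some }y(\theta)\in\R^s .
\]

\begin{lem}\label{lem:lift}
There are numbers $0\le\eta_a\le14st/N$ such that $p_a\le c_a+\eta_a$ for all $a$, and $\sum_{a\in B}\eta_a\le t/100$ whenever $|B|\le400k$. In particular,
\begin{equation}\label{eq:budget}
\sum_{a\in H}p_a\le M-0.99\,t .
\end{equation}
\end{lem}

\begin{proof}
Fix $\theta\in\B_F$, and let $y_\pm=(y(\theta)\pm y(-\theta))/2$. Since $\lambda(\pm\theta)\ge0$, we have, coordinatewise,
\begin{equation}\label{eq:oddeven}
|\ell\theta+\Gamma y_-|\le c+\Gamma y_+ .
\end{equation}
By Khintchine's inequality, the negative parts of the coordinates of $\Gamma y_+$ add up to at least $N|y_+|/(2\sqrt3)$. The indices in $H$ contribute at most $\beta N|y_+|$ to this sum. Those in $L$ contribute at most $t$, because $c+\Gamma y_+\ge0$. Thus, $|y_+|\le4t/N$.

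By \eqref{eq:lift}, we have $Wy_-=\sum_{b\in L}(\ell\theta+\Gamma y_-)_b\,g_b$. So \eqref{eq:oddeven} and the Cauchy--Schwarz inequality give
\[
|\iprod{g_a}{y_-}|\le\sum_{b\in L}c_b\big|\iprod{g_a}{W^{-1}g_b}\big|+N|y_+|\,|W^{-1}g_a| .
\]
Since $|g_a|=\sqrt s$, it follows that for all $\theta\in\B_F$,
\[
|\iprod{g_a}{y(\theta)}|\le\eta_a:=\frac{12\sqrt s\,t}N+\sum_{b\in L}c_b\big|\iprod{g_a}{W^{-1}g_b}\big| .
\]
The inequality $\lambda_a(\theta)\ge0$ now yields $p_a\le c_a+\eta_a$. Clearly $\eta_a\le14st/N$. By \eqref{eq:spread} and \eqref{eq:beta}, we have $\sum_{a\in B}\eta_a\le14\beta\sqrt s\,t\le t/100$.
\end{proof}

\subsection{The small coordinates have bounded mass}

\begin{lem}\label{lem:mass}
We have $t=O_s(1)$. Consequently,
\begin{equation}\label{eq:light}
\sum_{b\in L}p_b=O_s(1)\qquad\text{and}\qquad\sum_{b\in L}p_b^2\le\frac t{100}+o(1).
\end{equation}
\end{lem}

\begin{proof}
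Let $F'$ consist of those $\theta\in F$ for which $\ell\theta=\theta$ and, for every $g\in\{\pm1\}^s$, the sum of $\theta_b$ over $\{b\in L:g_b=g\}$ is zero. Then $\dim F'\ge k-s-2^s$. The numbers $p_a'=|P_{F'}e_a|=|P_{F'}\varphi_a|$ satisfy
\[
p_a'\le\min\{1,p_a\}\qquad\text{and}\qquad\sum_ap_a'^2=\dim F' .
\]

Call $b\in L$ \emph{ordinary} if at least $q/2$ indices $b'\in L$ have $g_{b'}=-g_b$, and let $\bar c_b$ be the mean of $c_{b'}$ over these indices. For $\theta\in\B_{F'}$, averaging the inequalities $\lambda_{b'}(\theta)\ge0$ gives $\iprod{g_b}{y(\theta)}\le\bar c_b$. Together with $\lambda_b(\theta)\ge0$, this yields $p_b'\le c_b+\bar c_b\le2/100$. The numbers $\bar c_b$ add up to at most $2t$. Hence the ordinary indices contribute at most $0.06\,t$ to $\sum_ap_a'^2$.

There are at most $2|H|=400k$ other indices $b\in L$. Each of them has $p_b'^2\le c_b^2+2\eta_b$, so together they contribute at most $0.03\,t$. By \eqref{eq:budget},
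\[
k-s-2^s\le M-0.99\,t+0.09\,t .
\]
As $M\le k+s$, we get $t=O_s(1)$. Thus $\max_a\eta_a=O_s(1)/N$, and \eqref{eq:light} follows from $p_b\le c_b+\eta_b$.
\end{proof}

\subsection{Comparison with a face}
Let $P$ be the orthogonal projection onto the $k$-dimensional subspace $\ell F\subset\one^\perp$. Set
\[
x_a=|Pe_a|,\qquad Y=P\,\Pi P,\qquad T=\tr Y .
\]
For $v=\ell\theta$, we have $|\theta|^2=|v|^2-|\Pi v|^2$. Moreover, $|\Pi v|^2\le\beta|v|^2$ by \eqref{eq:lift} and \eqref{eq:spread}. Hence $\|Y\|\le\beta$ and
\[
\ell\ell^\top=P+Y+Y^2+\cdots .
\]
The diagonal entries of this matrix are the numbers $p_a^2$, and $Y$ has rank at most $s$. Therefore,
\begin{equation}\label{eq:px}
x_a^2\le p_a^2\le\frac{x_a^2}{1-\beta},\qquad
p_a^2\le x_a^2+2|\Pi Pe_a|^2,\qquad
\sum_ap_a^2\ge k+T+\frac{T^2}s .
\end{equation}

Let $S$ consist of the $k+1$ indices $a\in H$ with the largest $x_a$, and put
\[
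\xi=\min_{a\in S}x_a,\qquad X=\sum_{a\in H\setminus S}x_a,\qquad\omega=\sum_{a\notin S}x_a^2 .
\]
By \eqref{eq:light},
\begin{equation}\label{eq:omega}
\omega\le\xi X+\frac t{100}+o(1).
\end{equation}

\begin{lem}\label{lem:face}
The following estimates hold:
\begin{align}
T&\ge\alpha s-\beta(1+\omega)-o(1),\label{eq:T}\\
\sum_{a\in S}(1-p_a)^2&\le(1-\xi+8\beta)\,\omega+o(1).\label{eq:defect}
\end{align}
\end{lem}

\begin{proof}
Since $\sum_ax_a^2=k$, inequalities \eqref{eq:budget} and \eqref{eq:light} give $\sum_{a\in H}x_a(1-x_a)=O_s(1)$. So the numbers $x_a<1/2$ with $a\in H$ have sum $O_s(1)$. As $\sum_{a\in H}x_a\le M$, it also follows that at most $k+O_s(1)$ indices in $H$ have $x_a\ge1/2$. Thus $X=O_s(1)$, and
\begin{equation}\label{eq:outside}
\omega\le\sum_{a\notin S}x_a=O_s(1).
\end{equation}

Let $u=\one_S/\sqrt{k+1}$. Since $P\one=0$, inequality \eqref{eq:outside} shows that $|Pu|=o(1)$. Let $J$ be the coordinate projection onto $S$, and set $P_0=J-uu^\top$ and $Q=P_0(\id-P)P_0\succeq0$. Then
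\begin{equation}\label{eq:JPJ}
JPJ=P_0-Q+E,
\end{equation}
where the trace norm of $E$ is at most $3|Pu|=o(1)$. Taking traces gives $\tr Q=\omega+o(1)$.

In $T=\sum_{a,b}P_{ab}\Pi_{ab}$, the terms with $a\notin S$ or $b\notin S$ contribute at most $2\sqrt{s/N}\sum_{a\notin S}x_a=o(1)$ in absolute value. Also, $\|J\Pi J\|\le\beta$ by \eqref{eq:spread}. So \eqref{eq:JPJ} yields
\[
T=\tr(J\Pi)-\iprod{u}{\Pi u}-\tr(Q\Pi)+o(1)\ge\frac{(k+1)s}N-\beta-\beta\omega-o(1),
\]
which is \eqref{eq:T}.

For $a\in S$, set $\delta_a=1-x_a^2$ and $\kappa_a=\min\{8\delta_a,\,1-\xi+8\beta\}$. We claim that
\[
(1-p_a)^2\le\delta_a\kappa_a+8s^2/N^2 .
\]
If $p_a\le1$, then $(1-p_a)^2\le(1-x_a)^2\le\delta_a\min\{\delta_a,1-\xi\}$. If $p_a>1$, then \eqref{eq:px} and $|\Pi Pe_a|\le|\Pi e_a|+|e_a-Pe_a|$ give
\[
p_a-1\le|\Pi Pe_a|^2\le\min\{\beta,\ 2s/N+2\delta_a\}.
\]
The claim follows in both cases.

Finally, $\delta_a=\frac1{k+1}+Q_{aa}-E_{aa}$ by \eqref{eq:JPJ}, and $\sum_{a\in S}\delta_a=1+\omega$. Hence
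\[
\sum_{a\in S}\delta_a\kappa_a\le\frac{8(1+\omega)}{k+1}+(1-\xi+8\beta)\tr Q+o(1),
\]
which proves \eqref{eq:defect}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:inner}]
From $T^2/s\ge2\alpha T-\alpha^2s$, together with \eqref{eq:px} and \eqref{eq:T}, we obtain
\[
\sum_{a\in S}p_a^2\ge k+\alpha s+\alpha^2s-2\beta(1+\omega)-\frac\omega{1-\beta}-o(1).
\]
Sum the identity $2p_a=1+p_a^2-(1-p_a)^2$ over $S$ and use \eqref{eq:defect}. This gives
\[
\sum_{a\in S}p_a\ge k+\frac12+\frac{\alpha s+\alpha^2s}2-\beta-\Big(1-\frac\xi2+6\beta\Big)\omega-o(1).
\]
We have $\xi(1-\xi/2+6\beta)\le1$. By \eqref{eq:omega}, the subtracted multiple of $\omega$ is thus at most $X+t/50+o(1)$. On the other hand, \eqref{eq:budget} gives $M\ge\sum_{a\in S}p_a+X+0.99\,t$. Therefore,
\[
M\ge k+\frac12+\frac{\alpha s}2+\frac{\alpha^2s}2-\beta-o(1),
\]
and the proposition follows from \eqref{eq:beta}.
\end{proof}

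\section{Centrally symmetric bodies}\label{sec:sym}

We tilt the axes of a regular cross-polytope against each other within blocks of size $D$. This costs $O(1/D)$ in the outer radius, but it shrinks every $k$-dimensional ball by a proportion of order $1/\sqrt D$.

\subsection{The construction}
Fix $D\ge10^8$ such that $D-1$ is a prime congruent to $1$ modulo $4$. By Paley's construction \cite{Pa33}, there is a symmetric $D\times D$ matrix $Z_0$ with zero diagonal, with entries $\pm1$ off the diagonal, and with $Z_0^2=(D-1)\,\id$.

Let $b=\lfloor k/10\rfloor$ and $d=bD$. Let $E$ be the block diagonal matrix with $b$ blocks equal to $Z_0/(4\sqrt{D-1})$, so that $\|E\|=1/4$. Set
\[
G=\id+E,\qquad K=\conv\{\pm G^{1/2}e_a:a\in[d]\}.
\]
Since $\tr G=d$ and $k\le20b$, inequality \eqref{eq:Rlower} gives
\begin{equation}\label{eq:Rsym}
R_m(K)^2\ge1-\frac{5(k-1)}{4d}\ge1-\frac{25}D .
\end{equation}

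By symmetry, some largest $k$-dimensional ball in $K$ is centered at the origin. Let $F$ be its span, and set $M=G^{-1/2}P_FG^{-1/2}$. Then
\[
MGM=M,\qquad\tr(MG)=k,
\]
and $M$ has $k$ non-zero eigenvalues, all in $[4/5,4/3]$. For every $\varepsilon\in\{\pm1\}^d$, the vector $G^{-1/2}\varepsilon$ lies in the polar of $K$. Hence
\[
r_k(K)^{-2}\ge\Theta:=\max_{\varepsilon\in\{\pm1\}^d}\iprod{\varepsilon}{M\varepsilon}.
\]

\subsection{Three random sign vectors}
Write $M=\Lambda+A$, where $\Lambda$ is the diagonal part of $M$, and set $\delta=\Theta-\tr M$. For a matrix $X$, we denote its $i$-th diagonal block by $X_i$.

\begin{lem}\label{lem:signs}
We have
\[
\Theta\ge k+\frac\delta2,\qquad\hs A^2\le\frac{2\pi}3\,\delta,\qquad\sum_{i\in[b]}\hs{A_i}\le\frac\pi2\,\delta .
\]
\end{lem}

\begin{proof}
Let $Z$ be a symmetric matrix with zero diagonal and $\|Z\|\le1$. Let $\varepsilon$ be the vector of signs of a centered Gaussian vector with covariance $\id+Z$. By Grothendieck's identity, $\mathbb E\,\varepsilon_a\varepsilon_{a'}=\frac2\pi\arcsin Z_{aa'}$ for $a\ne a'$. Thus,
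\[
\delta\ge\frac2\pi\sum_{a\ne a'}A_{aa'}\arcsin Z_{aa'} .
\]

First, take $Z_{aa'}=\sin(\pi E_{aa'})$. All non-zero entries of $E$ have the same absolute value, so $Z$ is a multiple of $E$ and $\|Z\|\le\pi/4$. We obtain
\[
\delta\ge2\tr(ME)=2(k-\tr M)=2(k-\Theta+\delta),
\]
which is the first inequality.

The other two follow from $x\arcsin x\ge x^2$. For the second, take $Z=\frac34A$, noting that $\|A\|\le4/3$. For the third, take $Z$ block diagonal with blocks $A_i/\hs{A_i}$, where zero blocks are left unchanged.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sym}}
Expanding $M=MGM$, we get
\[
\Lambda E\Lambda=(\Lambda-\Lambda^2)+A-\Lambda GA-AG\Lambda-AGA .
\]
The left-hand side has zero diagonal, while $\Lambda-\Lambda^2$ is diagonal. The matrix $\Lambda G$ is block diagonal of norm at most $5/3$, and $AGA$ is positive semi-definite. Hence, for every block,
\[
\hs{(\Lambda E\Lambda)_i}\le\frac{13}3\hs{A_i}+\tr(AGA)_i .
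\]
Summing over the blocks and applying Lemma~\ref{lem:signs}, we find
\begin{equation}\label{eq:symupper}
\sum_{i\in[b]}\hs{(\Lambda E\Lambda)_i}\le\frac{13}3\cdot\frac\pi2\,\delta+\frac54\cdot\frac{2\pi}3\,\delta\le10\,\delta .
\end{equation}

On the other hand, let $\lambda_1,\dots,\lambda_D\in[0,4/3]$ be the diagonal entries of $\Lambda_i$. Then
\[
\hs{(\Lambda E\Lambda)_i}=\frac1{4\sqrt{D-1}}\Big(\sum_{a\ne a'}\lambda_a^2\lambda_{a'}^2\Big)^{1/2}
\ge\frac{\sum_a\lambda_a^2-\max_a\lambda_a^2}{4\sqrt D}\ge\frac{\tr\Lambda_i^2-16/9}{4\sqrt D}.
\]
Moreover, $\tr\Lambda^2=\hs M^2-\hs A^2\ge\frac{16}{25}k-\frac{2\pi}3\delta$. Since $b\le k/10$, comparison with \eqref{eq:symupper} gives
\[
40\sqrt D\,\delta\ge0.46\,k-\frac{2\pi}3\,\delta,\qquad\text{and so}\qquad\delta\ge\frac k{100\sqrt D}.
\]
By Lemma~\ref{lem:signs} and \eqref{eq:Rsym},
\[
\frac{R_m(K)^2}{r_k(K)^2}\ge\Big(1-\frac{25}D\Big)\Big(1+\frac1{200\sqrt D}\Big)k .
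\]
For $D\ge10^8$, the coefficient of $k$ is a constant larger than one. This proves Theorem~\ref{thm:sym}.\qed

\begin{thebibliography}{ILNS25}

\bibitem[Ba92]{Ba92} K.~Ball, \emph{Ellipsoids of maximal volume in convex bodies}, Geom. Dedicata \textbf{41} (1992), 241--250.

\bibitem[Br05]{Br05} R.~Brandenberg, \emph{Radii of regular polytopes}, Discrete Comput. Geom. \textbf{33} (2005), 43--55.

\bibitem[DT05]{DT05} D.~L. Donoho and J.~Tanner, \emph{Neighborliness of randomly projected simplices in high dimensions}, Proc. Natl. Acad. Sci. USA \textbf{102} (2005), 9452--9457.

\bibitem[GM13]{GM13} B.~Gonz\'alez Merino, \emph{On the ratio between successive radii of a symmetric convex body}, Math. Inequal. Appl. \textbf{16} (2013), 569--576.

\bibitem[GM17]{GM17} B.~Gonz\'alez Merino, \emph{Improving bounds for the Perel'man--Pukhov quotient for inner and outer radii}, J. Convex Anal. \textbf{24} (2017).

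\bibitem[GMR26]{GMR26} B.~Gonz\'alez Merino, B.~Mar\'in Gimeno, and M.~Runge, \emph{On the Perelman--Pukhov quotient of successive radii: better and asymptotically optimal bounds}, arXiv:2606.30241 (2026).

\bibitem[ILNS25]{ILNS25} G.~Ivanov, Z.~L\'angi, M.~Nasz\'odi, and \'A.~Sagmeister, \emph{John ellipsoids of revolution}, arXiv:2507.06947 (2025).

\bibitem[Jo48]{Jo48} F.~John, \emph{Extremum problems with inequalities as subsidiary conditions}, Studies and Essays Presented to R.~Courant, Interscience, New York, 1948, 187--204.

\bibitem[Ju01]{Ju01} H.~Jung, \emph{\"Uber die kleinste Kugel, die eine r\"aumliche Figur einschliesst}, J. Reine Angew. Math. \textbf{123} (1901), 241--257.

\bibitem[Pa33]{Pa33} R.~E.~A.~C. Paley, \emph{On orthogonal matrices}, J. Math. Phys. \textbf{12} (1933), 311--320.

\bibitem[Pe87]{Pe87} G.~Ya. Perel'man, \emph{On the $k$-radii of a convex body}, Sibirsk. Mat. Zh. \textbf{28} (1987), 185--186.

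\bibitem[Pi12]{Pi12} G.~Pisier, \emph{Grothendieck's theorem, past and present}, Bull. Amer. Math. Soc. \textbf{49} (2012), 237--323.

\bibitem[Pu79]{Pu79} S.~V. Pukhov, \emph{Inequalities between the Kolmogorov and the Bernstein diameters in a Hilbert space}, Mat. Zametki \textbf{25} (1979), 619--628.

\bibitem[RV13]{RV13} M.~Rudelson and R.~Vershynin, \emph{Hanson--Wright inequality and sub-gaussian concentration}, Electron. Commun. Probab. \textbf{18} (2013), no.~82.

\bibitem[St21]{St21} P.~Steinhagen, \emph{\"Uber die gr\"o{\ss}te Kugel in einer konvexen Punktmenge}, Abh. Math. Sem. Univ. Hamburg \textbf{1} (1921), 15--26.

\end{thebibliography}

\end{document}
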